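\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Control and Stabilization of the Benjamin Equation: A Short Proof]
{A short proof of the global controllability and stabilization of the Benjamin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Panthee and Vielma Leal
that a localized force suffices to control and to exponentially stabilize the
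periodic Benjamin equation, for data of any size in $H^s_p(\T)$, $s\geq0$.
Two integrations by parts in time give a bilinear estimate in an elementary
function space. They also bound the nonlinear part of a solution by a negative
Sobolev norm of that solution, which reduces observability to a computation on
the linear equation. No Bourgain spaces, propagation of compactness or
regularity, or nonlinear interpolation are needed. The proof also yields
uniqueness in the whole class $C([0,T];L^2(\T))$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the forced Benjamin equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{ben}
\partial_tu-\alpha\cH\partial_x^2u-\partial_x^3u+\partial_x(u^2)=f,
\qquad u(x,0)=u_0(x).
\end{equation}
Here $u$ is real valued, $\alpha>0$, and the Hilbert transform $\cH$ multiplies
the Fourier coefficient $\wh u(k)=\frac1{2\pi}\int_\T u\,e^{-ikx}dx$ by
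$-i\operatorname{sgn}k$. We write $[u]=\wh u(0)$ for the mean, and we equip the
periodic Sobolev space $H^s_p(\T)$ with the norm given by
$\|u\|_s^2=\sum_k\max(1,|k|)^{2s}|\wh u(k)|^2$. By a \emph{solution} we mean any
distributional solution which is continuous in time with values in $L^2(\T)$.

With $f=0$, the equation was introduced by Benjamin \cite{Ben} to model long
waves on a capillary interface between two fluids. Linares \cite{Lin} proved
its global well-posedness in $L^2$ by the method of Bourgain \cite{Bou}.

Fix a smooth function $g\geq0$ on $\T$ with $\int_\T g\,dx=1$; its support may
be arbitrarily small. Following Russell and Zhang \cite{RZ}, we take forces of
the form
\begin{equation}\label{G}
f=Gh:=g\Big(h-\int_\T g(y)h(y,t)\,dy\Big).
\end{equation}
The operator $G$ is self-adjoint on $L^2(\T)$ and bounded on each $H^s_p(\T)$.
Since $[Gh]=0$, these forces preserve the mean of $u$. There are two basic
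questions.

\smallskip\noindent
\textbf{\emph{Exact control problem:}} Can any two states with the same mean be
joined by a solution of \eqref{ben}, \eqref{G}, for a suitable $h$?

\smallskip\noindent
\textbf{\emph{Stabilization problem:}} Does the feedback $f=-GG^*u=-G^2u$ drive
every solution to its mean exponentially fast?

\smallskip
For the KdV equation these questions were answered in \cite{RZ} for small data,
and by Laurent, Rosier and Zhang \cite{LRZ} for large data. See \cite{LR} for
the Benjamin--Ono equation and \cite{VP} for more general dispersion. For the
Benjamin equation, Panthee and Vielma Leal treated the linearized problem in
\cite{PV1} and the nonlinear one in \cite{PV}. Their proof follows the scheme
of \cite{LRZ}. It uses the linear results of \cite{PV1}, a bilinear estimate in
Bourgain spaces, propagation of compactness and regularity in these spaces,
unique continuation, and nonlinear interpolation. Bourgain spaces and
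propagation arguments remain the tools of recent work on KdV such as
\cite{CXZZ}.

Our purpose is to prove the following three theorems by elementary means. They
contain Theorems 1.4, 1.5 and 1.6 of \cite{PV}, in the numbering of the arXiv
version. The last two form the main result of that paper. Its additional
results on feedback laws with a prescribed decay rate are not considered here.

\begin{thm}[Local control]\label{T1}
Let $s\geq0$, $\mu\in\R$ and $T>0$. There is $\delta>0$ with the following
property. If $u_0,u_1\in H^s_p(\T)$ have mean $\mu$ and
$\|u_0-\mu\|_s,\|u_1-\mu\|_s\leq\delta$, then for some
$h\in L^2(0,T;H^s_p(\T))$ the problem \eqref{ben} with $f=Gh$ has a unique
solution $u\in C([0,T];H^s_p(\T))$, and $u(T)=u_1$.
\end{thm}

\begin{thm}[Global stabilization]\label{T2}
Let $\mu\in\R$. There is $\gamma=\gamma(\alpha,\mu,g)>0$ such that, for every
$s\geq0$ and every $u_0\in H^s_p(\T)$ with mean $\mu$, the problem \eqref{ben}
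with $f=-GG^*u$ has a unique solution $u\in C([0,\infty);H^s_p(\T))$, and
\[
\|u(t)-\mu\|_s\leq\beta_s(\|u_0-\mu\|_0)\,e^{-\gamma t}\,\|u_0-\mu\|_s,
\qquad t\geq0.
\]
The function $\beta_s$ is continuous and nondecreasing, and depends only on
$s,\alpha,\mu,g$.
\end{thm}

\begin{thm}[Large data control]\label{T3}
Let $s\geq0$, $\mu\in\R$ and $R>0$. There is $T>0$ such that the conclusion of
Theorem \ref{T1} holds for all $u_0,u_1\in H^s_p(\T)$ with mean $\mu$ and
$\|u_0\|_s,\|u_1\|_s\leq R$.
\end{thm}

Since $G$ annihilates constants, replacing $u$ by $u-\mu$ turns \eqref{ben} into
\begin{equation}\label{eq}
Lu+\partial_x(u^2)=f,\qquad L:=\partial_t-A,\qquad
A:=\partial_x^3+\alpha\cH\partial_x^2-2\mu\partial_x .
\end{equation}
We work with this equation from now on, in the spaces
$H^s_0=\{u\in H^s_p(\T):[u]=0\}$ and $L^2_0=H^0_0$.

The proof rests on three observations.
\begin{enumerate}
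\item It is enough to measure $u$ in $L^\infty_tH^s$ and $Lu$ in
$L^{4/3}_tH^{s-1}$. One integration by parts in time bounds products in
$L^2_tH^s$, and a second bounds the Duhamel integral of $\partial_x(uv)$. The
estimate is linear in the highest norm, so decay passes directly from $L^2$ to
$H^s$.
\item The same computation shows that a bounded sequence of solutions which
tends to zero in $L^\infty_tH^{-1/4}$ is asymptotically linear in
$L^\infty_tL^2$. This replaces the propagation of compactness.
\item Because of the Hilbert transform, unique continuation needs the equation
only inside the control region, and holds for distributions. So we need neither
to regularize a weak limit of solutions nor to identify the equation it solves
elsewhere.
\end{enumerate}

Several ingredients are borrowed. Integration by parts in time was developed
for periodic KdV by Babin, Ilyin and Titi \cite{BIT}, and was combined with
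Bourgain spaces in \cite{ET,CXZZ}. Unconditional uniqueness in $L^2$ for KdV is
due to Zhou \cite{Zhou} on the line and to \cite{BIT} on the circle. Our space
is a variant of the space $L^\infty_tH^s\cap X^{s-1,1}$ which Molinet and Vento
\cite{MV} use for energy estimates. What lets us run a contraction in it is
Lemma \ref{quartic}, a substitute for the $L^4$ estimate of \cite{Bou}. The
comparison of weakly null sequences with linear waves goes back to G\'erard
\cite{Ger} and was used for stabilization in \cite{DLZ}. Lemma \ref{gram} is a
classical type of computation (compare \cite{NWX}), and the control is built
from the Gramian as in \cite{Lio}. The unique continuation argument is that of
Linares and Rosier \cite{LR}, also used in \cite{PV}. As in \cite{LRZ,PV}, we
prove observability by contradiction and deduce Theorem \ref{T3} from the other
two theorems.

Section \ref{s2} contains two lemmas on the linear equation. The bilinear
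estimate is proved in Section \ref{s3} and unique continuation in Section
\ref{s4}. Section \ref{s5} gives Theorem \ref{T1}, and Section \ref{s6} gives
Theorems \ref{T2} and \ref{T3}.

\section{Preliminary Results}\label{s2}

\subsection{Notation}
Unless otherwise stated, $s\geq0$ and $0<T\leq1$. The constants implied by
$\lesssim$ depend only on $s,\alpha,\mu,g$, and never on $T$. We abbreviate
$L^p(0,T;H^r_0)$ to $L^p_TH^r$, and $D^s$ is the multiplier $|k|^s$. The symbol
of $A$ is $i\phi(k)$, where
\[
\phi(k)=-k^3+\alpha k|k|-2\mu k ,
\]
so $U(t)=e^{tA}$ is a unitary group on each $H^r_0$. Put
$\cI f(t)=\int_0^tU(t-\tau)f(\tau)\,d\tau$. For $u\in C([0,T];L^2_0)$ and
$f\in L^1_TH^r$, $r\in\R$, the equation $Lu=f$ says that each $\wh u(k,\cdot)$
is absolutely continuous with $\partial_t\wh u=i\phi\wh u+\wh f$. It is
therefore equivalent to $u=U(t)u(0)+\cI f$.

\subsection{The phase function}
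On the set $\Gamma=\{(k_1,k_2,k_3,k_4)\in\Z^4:\sum k_j=0\}$ define
\[
a=k_1+k_2,\qquad b=k_1+k_3,\qquad c=k_1+k_4,\qquad \Phi=\sum_{j=1}^4\phi(k_j).
\]
Then $a+b+c=2k_1$, and any permutation of the $k_j$ permutes $|a|,|b|,|c|$.

\begin{lem}\label{phase}
On $\Gamma$ we have $|abc|\leq\alpha^3+|\Phi|$.
\end{lem}

\begin{proof}
We may assume that $|c|=\max(|a|,|b|,|c|)$ and that $|c|\geq\alpha$. Expanding
gives $\sum k_j^3=3abc$. The function $\psi(y)=y|y|$ is odd and $\psi'$ is
$2$-Lipschitz, so
\[
\Big|\sum\psi(k_j)\Big|
=|\psi(k_1)-\psi(k_1-a)-\psi(k_1-b)+\psi(k_1-a-b)|\leq2|ab|.
\]
Hence $|\Phi|\geq|ab|(3|c|-2\alpha)\geq|abc|$.
\end{proof}

\subsection{The Gramian of the linear system}
Let $\Lambda=\int_0^TU(-t)G^2U(t)\,dt$, so that
\begin{equation}\label{form}
(\Lambda f,f)_0=\int_0^T\|GU(t)f\|_0^2\,dt,\qquad f\in L^2_0 .
\end{equation}

\begin{lem}\label{gram}
The operator $\Lambda-T[g^2]\operatorname{Id}$ is compact on $H^s_0$.
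\end{lem}

\begin{proof}
The operator $G^2$ is multiplication by $g^2$ plus an operator with smooth
kernel. So the matrix of $\Lambda$ in the orthonormal basis
$(|k|^{-s}e^{ikx})_{k\neq0}$ of the complexification of $H^s_0$ is
\[
\Lambda_{jk}=\Big|\frac jk\Big|^s\big(\wh{g^2}(j-k)+r_{jk}\big)
\int_0^Te^{it(\phi(k)-\phi(j))}dt ,
\]
with $r_{jk}$ rapidly decreasing in $(j,k)$. For $j\neq k$,
\[
\frac{|\phi(j)-\phi(k)|}{|j-k|}\geq\frac{j^2+k^2}2-\alpha(|j|+|k|)-2|\mu|,
\]
so the integral is $O(k^{-2})$. Moreover $|j/k|\leq1+|j-k|$, and $\wh{g^2}$
decreases rapidly. Thus $\sum_{j,k}|\Lambda_{jk}-T[g^2]\delta_{jk}|^2<\infty$,
and the operator is Hilbert--Schmidt.
\end{proof}

\section{Function Spaces Associated to the Benjamin Equation}\label{s3}

\subsection{The spaces and the linear estimates}
Let $X^s_T$ be the Banach space of all $u\in C([0,T];H^s_0)$ with
$Lu\in L^{4/3}_TH^{s-1}$, normed by
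\[
\|u\|_{X^s_T}=\|u\|_{L^\infty_TH^s}+\|Lu\|_{L^{4/3}_TH^{s-1}} .
\]
Since $LU(t)u_0=0$ and $L\cI f=f$,
\begin{equation}\label{lin}
\|U(t)u_0\|_{X^s_T}=\|u_0\|_s,\qquad
\|\cI f\|_{X^s_T}\leq2T^{3/4}\|f\|_{L^\infty_TH^s}.
\end{equation}
We also use the larger space $Y_T$ of all $u\in C([0,T];L^2_0)$ with
$Lu\in L^1_TH^{-2}$ and
\[
\|u\|_{Y_T}=\|u\|_{L^\infty_TL^2}
+\int_0^T\sup_{k\neq0}\frac{|\wh{Lu}(k,t)|}{|k|}\,dt<\infty .
\]
Clearly $\|D^su\|_{Y_T}\leq\|u\|_{X^s_T}$.

\subsection{Nonlinear estimates}

\begin{lem}\label{quartic}
For $u_1,\dots,u_4\in Y_T$,
\[
\sum_\Gamma\Big|\int_0^T\prod_{j=1}^4\wh{u_j}(k_j,t)\,dt\Big|
\lesssim\prod_{j=1}^4\|u_j\|_{Y_T}.
\]
\end{lem}

\begin{proof}
We first show that nonnegative sequences $y_2,y_3,y_4$ satisfy
\begin{equation}\label{static}
\sum_{\Gamma,\ abc\neq0}\frac{|k_1|}{|abc|}\,y_2(k_2)y_3(k_3)y_4(k_4)
\lesssim\|y_2\|_{\ell^2}\|y_3\|_{\ell^2}\|y_4\|_{\ell^2}.
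\end{equation}
Since $2k_1=a+b+c$, the weight is at most $|ab|^{-1}+|ac|^{-1}+|bc|^{-1}$, and
by symmetry it suffices to treat $|ab|^{-1}$. Let $\kappa(n)=1/|n|$ for
$n\neq0$ and $\kappa(0)=0$. Put $k_4=-n$, so that $k_2=n-b$ and $k_3=n-a$. The
sum is then at most
\[
\sum_n(\kappa*y_2)(n)\,(\kappa*y_3)(n)\,y_4(-n)
\leq\|\kappa*y_2\|_{\ell^4}\|\kappa*y_3\|_{\ell^4}\|y_4\|_{\ell^2}.
\]
Young's inequality
$\|\kappa*y\|_{\ell^4}\leq\|\kappa\|_{\ell^{4/3}}\|y\|_{\ell^2}$ gives
\eqref{static}.

Now let $Z(t)=\prod_j\wh{u_j}(k_j,t)$, which vanishes unless all $k_j\neq0$. If
$a=0$, then $k_2=-k_1$ and $k_4=-k_3$, so by the Cauchy--Schwarz inequality
these terms contribute at most $\prod\|u_j\|_{L^\infty_TL^2}$. The same holds
for $b=0$ and for $c=0$. For the other terms we use
\[
Z'=i\Phi Z+\sum_{j=1}^4Z_j,\qquad
Z_j=\wh{Lu_j}(k_j,t)\prod_{l\neq j}\wh{u_l}(k_l,t).
\]
Integrating this identity and applying Lemma \ref{phase}, we get
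\[
|abc|\,\Big|\int_0^TZ\,dt\Big|
\leq|Z(0)|+|Z(T)|+\alpha^3\int_0^T|Z|\,dt+\sum_{j=1}^4\int_0^T|Z_j|\,dt .
\]
Divide by $|abc|$ and sum. At each time, \eqref{static} and the symmetry of
$|abc|$ give
\[
\sum_{abc\neq0}\frac{|Z|}{|abc|}\lesssim\prod_l\|u_l\|_0,\qquad
\sum_{abc\neq0}\frac{|Z_j|}{|abc|}
\lesssim\sup_{k\neq0}\frac{|\wh{Lu_j}(k)|}{|k|}\prod_{l\neq j}\|u_l\|_0 ,
\]
where the first bound uses $|\wh{u_1}(k_1)|\leq|k_1|\,\|u_1\|_0$. The lemma
follows.
\end{proof}

\begin{cor}\label{product}
If $u,v,D^su,D^sv\in Y_T$, then
\[
\|\partial_x(uv)\|_{L^2_TH^{s-1}}
\lesssim\|D^su\|_{Y_T}\|v\|_{Y_T}+\|u\|_{Y_T}\|D^sv\|_{Y_T}.
\]
\end{cor}

\begin{proof}
For fixed $k\neq0$, since $uv$ is real, Fubini's theorem gives
\[
\int_0^T|\wh{uv}(k)|^2dt=\sum_{k_1+k_2=k}\ \sum_{k_3+k_4=-k}
\int_0^T\wh u(k_1)\wh v(k_2)\wh u(k_3)\wh v(k_4)\,dt .
\]
Bound each integral on the right by its modulus, multiply by
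$|k|^{2s}\lesssim(|k_1|^s+|k_2|^s)(|k_3|^s+|k_4|^s)$, and sum over $k$. Lemma
\ref{quartic} applies to each of the four resulting sums.
\end{proof}

\begin{thm}[Bilinear estimate]\label{bilinear}
For $u,v\in X^s_T$, the function $\cN(u,v):=\cI\partial_x(uv)$ belongs to
$X^s_T$, and
\begin{align}
\|\cN(u,v)\|_{X^s_T}&\lesssim T^{1/8}
\big(\|u\|_{X^s_T}\|v\|_{X^0_T}+\|u\|_{X^0_T}\|v\|_{X^s_T}\big),\label{tame}\\
\|\cN(u,u)\|_{L^\infty_TL^2}&\lesssim
\|u\|_{L^\infty_TH^{-1/4}}\|u\|_{X^0_T}.\label{weak}
\end{align}
\end{thm}

\begin{proof}
\textbf{Step 1.} For nonzero integers $k_1,k_2$ with $k=k_1+k_2\neq0$, set
\[
\Omega=\phi(k_1)+\phi(k_2)-\phi(k),\qquad q(k_1,k_2)=\frac{ik}{T^{-1}+i\Omega}.
\]
Define a symmetric bilinear operator $B$ on functions of mean zero by
\[
\wh{B(f_1,f_2)}(k)=\sum_{k_1+k_2=k}q(k_1,k_2)\wh{f_1}(k_1)\wh{f_2}(k_2)
\quad(k\neq0),\qquad[B(f_1,f_2)]=0 .
\]
Lemma \ref{phase}, applied to $(k_1,k_2,-k,0)$, gives
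$|T^{-1}+i\Omega|\gtrsim T^{-1}+|kk_1k_2|$. The right side is at least
$T^{-1/8}|kk_1k_2|^{7/8}$, and $|k|\leq2|k_1k_2|$. Hence
\[
|q|\lesssim T^{1/8}|k_1k_2|^{-3/4}\qquad\text{and}\qquad|q|\lesssim|k_1k_2|^{-1}.
\]
Now use $|k|^s\lesssim|k_1|^s+|k_2|^s$, Young's inequality
$\ell^1*\ell^2\subset\ell^2$, and the Cauchy--Schwarz bound
$\sum_{k\neq0}|k|^{-3/4}|\wh f(k)|\lesssim\|f\|_0$. The two bounds on $q$ give,
respectively,
\begin{align}
\|B(f_1,f_2)\|_s&\lesssim T^{1/8}\big(\|f_1\|_s\|f_2\|_0+\|f_1\|_0\|f_2\|_s\big),
\label{B1}\\
\|B(f_1,f_2)\|_s&\lesssim\|f_1\|_{s-1/4}\|f_2\|_{-1}+\|f_1\|_{-1/4}\|f_2\|_{s-1}.
\label{B2}
\end{align}

\noindent\textbf{Step 2.} The function $z=\wh u(k_1,t)\wh v(k_2,t)$ satisfies
\[
(\partial_t-i\phi(k)+T^{-1})z
=(T^{-1}+i\Omega)z+\wh{Lu}(k_1)\wh v(k_2)+\wh u(k_1)\wh{Lv}(k_2).
\]
Multiply by $q$ and sum over $k_1+k_2=k$. For fixed $k$ the series on the right
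converge absolutely in $L^1(0,T)$, and we obtain
\[
\partial_x(uv)=(L+T^{-1})w-B(v,Lu)-B(u,Lv),\qquad w:=B(u,v).
\]
By \eqref{B1}, $w\in C([0,T];H^s_0)$. By \eqref{B2}, $B(v,Lu)$ and $B(u,Lv)$
belong to $L^1_TH^s$. Consequently
\[
\cN(u,v)=w-U(t)w(0)+\cI\big(T^{-1}w-B(v,Lu)-B(u,Lv)\big)
\]
belongs to $C([0,T];H^s_0)$, and
\begin{equation}\label{nf}
\|\cN(u,v)\|_{L^\infty_TH^s}\leq3\|B(u,v)\|_{L^\infty_TH^s}
+\|B(v,Lu)\|_{L^1_TH^s}+\|B(u,Lv)\|_{L^1_TH^s}.
\end{equation}

Note that $\|Lu\|_{L^1_TH^{r-1}}\leq T^{1/4}\|u\|_{X^r_T}$. To get
\eqref{weak}, take $s=0$ and $v=u$, and apply \eqref{B2} to all three terms of
\eqref{nf}. To get \eqref{tame}, apply \eqref{B1} to the first term and
\eqref{B2} to the other two. The remaining part of the norm satisfies
\[
\|L\cN(u,v)\|_{L^{4/3}_TH^{s-1}}\leq T^{1/4}\|\partial_x(uv)\|_{L^2_TH^{s-1}},
\]
and is bounded by Corollary \ref{product}.
\end{proof}

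\begin{cor}[Uniqueness]\label{unique}
Let $f\in L^2_TL^2$ have mean zero, let $\sigma\in\{0,1\}$, and let
$u,v\in C([0,T];L^2_0)$ both solve $Lu+\partial_x(u^2)=f-\sigma G^2u$. Then
$u,v\in X^0_T$ and, with $C_0=C_0(\alpha,\mu,g)$,
\begin{equation}\label{diff}
\|u-v\|_{X^0_T}\leq\|u(0)-v(0)\|_0
+C_0T^{1/8}\big(1+\|u+v\|_{X^0_T}\big)\|u-v\|_{X^0_T}.
\end{equation}
In particular, $u=v$ if $u(0)=v(0)$.
\end{cor}

\begin{proof}
Since $|\wh{u^2}(k)|\leq\|u\|_0^2$, the equation shows that $u\in Y_T$.
Corollary \ref{product} gives $\partial_x(u^2)\in L^2_TH^{-1}$, and the equation
then gives $u\in X^0_T$. The same holds for $v$. The difference $w=u-v$
satisfies
\[
w=U(t)w(0)-\cN(u+v,w)-\sigma\cI G^2w,
\]
so \eqref{diff} follows from \eqref{lin} and \eqref{tame}. The norm of $u+v$
does not increase on restriction to a subinterval. Applying \eqref{diff} on
consecutive short subintervals gives the last assertion.
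\end{proof}

This proves all the uniqueness statements in Theorems \ref{T1}--\ref{T3}.

\section{Unique Continuation Property}\label{s4}

Fix a nonempty open interval $J\subset\T$ on which $g$ is bounded below by a
positive constant.

\begin{prop}\label{ucp}
Let $r\in\R$ and $v\in C([0,T];H^r_0)$. If the distributions $\partial_xv$ and
$Lv$ vanish on $J\times(0,T)$, then $v=0$.
\end{prop}

\begin{proof}
We have
\[
\alpha\cH\partial_x^3v
=(\partial_t-\partial_x^3+2\mu\partial_x)\partial_xv-\partial_xLv=0
\quad\text{on }J\times(0,T).
\]
By continuity in time, for every $t$ both $f=\partial_x^3v(t)$ and $\cH f$
vanish on $J$. Let $f_\varepsilon$ be the convolution of $f$ with a real
mollifier supported in $(-\varepsilon,\varepsilon)$. For small $\varepsilon$,
the smooth function
\[
f_\varepsilon+i\cH f_\varepsilon=2\sum_{k>0}\wh{f_\varepsilon}(k)e^{ikx}
\]
vanishes on an arc. It is the boundary value of a function holomorphic in the
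unit disc and continuous on its closure, so it is zero by the Schwarz
reflection principle. Taking real parts and letting $\varepsilon\to0$ gives
$f=0$. Since $[v(t)]=0$, we conclude that $v(t)=0$.
\end{proof}

\begin{cor}\label{invert}
The operator $\Lambda$ is an isomorphism of $H^s_0$.
\end{cor}

\begin{proof}
If $\Lambda f=0$, then $GU(t)f=0$ on $[0,T]$ by \eqref{form}. So $U(t)f$ is
independent of $x$ on $J$, and $f=0$ by Proposition \ref{ucp}. Since $[g^2]>0$,
Lemma \ref{gram} and the Fredholm alternative finish the proof.
\end{proof}

\begin{rem}
The proof of Proposition \ref{ucp} is the only step that needs $\alpha\neq0$.
\end{rem}

\section{Local Control for the Benjamin Equation}\label{s5}

\begin{proof}[Proof of Theorem \ref{T1}]
We work with \eqref{eq}, so $u_0,u_1\in H^s_0$ have norm at most $\delta$.
Suppose first that $T\leq1$. For $u\in X^s_T$ define
\begin{align*}
h_u(t)&=GU(t)\Lambda^{-1}\Big(U(-T)\big(u_1+\cN(u,u)(T)\big)-u_0\Big),\\
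\Psi(u)&=U(t)u_0+\cI Gh_u-\cN(u,u).
\end{align*}
By Corollary \ref{invert}, $h_u\in C([0,T];H^s_0)$, and the definition of
$\Lambda$ gives $\Psi(u)(T)=u_1$. By \eqref{lin} and \eqref{tame} there is a
constant $C$, depending on $T$, such that
\[
\|\Psi(u)\|_{X^s_T}\leq C\delta+C\|u\|_{X^s_T}^2,\qquad
\|\Psi(u)-\Psi(v)\|_{X^s_T}\leq C\|u+v\|_{X^s_T}\|u-v\|_{X^s_T}.
\]
If $8C^2\delta\leq1$, then $\Psi$ is a contraction of the closed ball of radius
$2C\delta$. Its fixed point is the required solution.

If $T>1$, steer $u_0$ to $0$ during $[0,\frac12]$, keep $h=0$ until time
$T-\frac12$, and then steer $0$ to $u_1$.
\end{proof}

\section{Stabilization of the Benjamin Equation}\label{s6}

We turn to the closed-loop system
\begin{equation}\label{damp}
Lu+\partial_x(u^2)=-G^2u,\qquad u(0)=u_0\in H^s_0 .
\end{equation}

\begin{thm}\label{gwp}
The problem \eqref{damp} has a unique solution $u\in C([0,\infty);H^s_0)$, and
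\begin{equation}\label{energy}
\|u(t)\|_0^2+2\int_0^t\|Gu\|_0^2\,d\tau=\|u_0\|_0^2,\qquad t\geq0 .
\end{equation}
Moreover, for each $R>0$ there is $T=T(s,R)\in(0,1]$ such that
$\|u_0\|_0\leq R$ implies
\begin{equation}\label{local}
\|u\|_{X^0_T}\leq2\|u_0\|_0,\qquad\|u\|_{X^s_T}\leq2\|u_0\|_s .
\end{equation}
\end{thm}

\begin{proof}
Assume $0<\|u_0\|_0\leq R$, and give $X^s_T$ the equivalent norm
\[
\tn u=\max\big(\|u\|_{X^0_T}/\|u_0\|_0,\ \|u\|_{X^s_T}/\|u_0\|_s\big).
\]
By \eqref{lin} and \eqref{tame},
\[
\tn{U(t)u_0}=1,\qquad\tn{\cI G^2u}\lesssim T^{3/4}\tn u,\qquad
\tn{\cN(u,v)}\lesssim T^{1/8}R\,\tn u\,\tn v .
\]
So for small $T=T(s,R)$ the map $u\mapsto U(t)u_0-\cI G^2u-\cN(u,u)$ is a
contraction of the ball $\tn u\leq2$. Its fixed point solves \eqref{damp} on
$[0,T]$ and satisfies \eqref{local}.

Decrease $T$ so that this construction also works with $3$ in place of $s$, and
so that $C_0T^{1/8}(1+4R)\leq\frac12$. If $u_0\in H^3_0$, then $u$ is continuous
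in $H^3_0$ and $C^1$ in $L^2_0$, and pairing the equation with $u$ gives
\eqref{energy} on $[0,T]$. For general $u_0$, the solutions issued from the
Fourier truncations of $u_0$ converge to $u$ in $X^0_T$ by \eqref{diff}, so
\eqref{energy} still holds. In particular $\|u(T)\|_0\leq R$, and the
construction can be repeated indefinitely with the same $T$.
\end{proof}

\begin{prop}[Observability]\label{obs}
Let $R>0$ and $T=T(s,R)$. There is $\nu>0$ such that every solution of
\eqref{damp} with $\|u_0\|_0\leq R$ satisfies
\[
\int_0^T\|Gu\|_0^2\,dt\geq\nu\|u_0\|_0^2 .
\]
\end{prop}

\begin{proof}
Otherwise there are solutions $u_n$ with $\varepsilon_n=\|u_n(0)\|_0\in(0,R]$
such that $v_n=u_n/\varepsilon_n$ satisfies $Gv_n\to0$ in $L^2_TL^2$. We have
\[
Lv_n+\varepsilon_n\partial_x(v_n^2)=-G^2v_n,\qquad
\|v_n(0)\|_0=1,\qquad\|v_n\|_{X^0_T}\leq2 .
\]
Thus $v_n$ is bounded in $L^\infty_TL^2$ and $\partial_tv_n$ is bounded in
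$L^\infty_TH^{-3}$. By interpolation and the Arzel\`a--Ascoli theorem, we may
assume that $v_n\to v$ in $C([0,T];H^{-1/4}_0)$.

We claim that $v=0$. The functions $c_n(t)=\int_\T gv_n\,dx$ are uniformly
bounded, and $v_n-c_n=Gv_n/g\to0$ in $L^2(J\times(0,T))$. Hence
\[
\partial_xv_n=\partial_x(v_n-c_n)\to0,\qquad
\partial_x(v_n^2)=\partial_x\big((v_n-c_n)(v_n+c_n)\big)\to0
\]
as distributions on $J\times(0,T)$. So $\partial_xv$ and $Lv$ vanish there, and
Proposition \ref{ucp} proves the claim.

It now follows from \eqref{weak} that
\[
v_n-U(t)v_n(0)=-\varepsilon_n\cN(v_n,v_n)-\cI G^2v_n\longrightarrow0
\quad\text{in }L^\infty_TL^2 .
\]
Therefore $GU(t)v_n(0)\to0$ in $L^2_TL^2$, that is,
$(\Lambda v_n(0),v_n(0))_0\to0$. But the unit vectors $v_n(0)$ tend weakly to
zero in $L^2_0$, so Lemma \ref{gram} gives
$(\Lambda v_n(0),v_n(0))_0\to T[g^2]>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
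Let $u$ solve \eqref{damp} with $\|u_0\|_0\leq R$, and let $T=T(s,R)$. By
\eqref{energy} and Proposition \ref{obs}, there is $\theta=\theta(s,R)\in(0,1)$
such that
\begin{equation}\label{L2}
\|u(nT)\|_0\leq\theta^n\|u_0\|_0,\qquad n=0,1,2,\dots
\end{equation}
Since $G^2$ is bounded, $P=A-G^2$ generates a $C_0$-semigroup $S(t)$ on each
$H^s_0$. The difference $w=u-S(t)u_0$ satisfies $w=-\cN(u,u)-\cI G^2w$. By
Gronwall's inequality, \eqref{tame} and \eqref{local},
\begin{equation}\label{compare}
\|u(T)-S(T)u_0\|_s\lesssim\|u_0\|_0\|u_0\|_s .
\end{equation}

\noindent\textbf{Step 1: the linear flow.}
Let $T_0=T(0,1)$, and define $\gamma>0$ by $e^{-\gamma T_0}=\theta(0,1)$. Apply
\eqref{L2} and \eqref{compare}, with $s=0$ and $R=1$, to the datum
$\varepsilon f$, where $f\in L^2_0$. Dividing by $\varepsilon$ and letting
$\varepsilon\to0$ gives $\|S(T_0)f\|_0\leq e^{-\gamma T_0}\|f\|_0$. This proves
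the case $s=0$ of
\begin{equation}\label{S}
\|S(t)f\|_s\lesssim e^{-\gamma t}\|f\|_s,\qquad t\geq0 .
\end{equation}
For an integer $m\geq1$, the operator $P^m-\partial_x^{3m}$ is bounded from
$H^{3m-1}_0$ to $L^2_0$, so $\|f\|_0+\|P^mf\|_0$ is an equivalent norm on
$H^{3m}_0$. As $P^m$ commutes with $S(t)$, \eqref{S} holds for $s=3m$.
Interpolation of linear operators extends it to all $s\geq0$.

\smallskip\noindent\textbf{Step 2: the nonlinear flow.}
By \eqref{S}, the norm $\|f\|_*=\sup_{t\geq0}e^{\gamma t}\|S(t)f\|_s$ is
equivalent to $\|f\|_s$, and it satisfies $\|S(T)f\|_*\leq e^{-\gamma T}\|f\|_*$.
Applying \eqref{compare} to the datum $u(nT)$ and using \eqref{L2}, we get
\[
\|u((n+1)T)\|_*\leq e^{-\gamma T}(1+CR\,\theta^n)\,\|u(nT)\|_* ,
\]
with $C$ independent of $n$ and $u_0$. The product $\prod_n(1+CR\,\theta^n)$
converges. Also $\|u(t)\|_s\leq2\|u(nT)\|_s$ on $[nT,(n+1)T]$ by \eqref{local}.
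Hence, for all data with $\|u_0\|_0\leq R$,
\[
\|u(t)\|_s\leq M_s(R)\,e^{-\gamma t}\|u_0\|_s,\qquad t\geq0 .
\]
Take $M_s(R)$ to be the least such constant. It is nondecreasing in $R$, so
$\beta_s(R)=\int_R^{R+1}M_s(r)\,dr$ is continuous, nondecreasing and at least
$M_s(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After subtracting $\mu$, the states $u_0,u_1\in H^s_0$ still have norm at most
$R$. Let $\delta$ be given by Theorem \ref{T1} for time $1$. Let $v$ solve
\eqref{damp} with datum $u_0$. Let $w$ solve \eqref{damp} with datum $u_1(-x)$
and with $g(-x)$ in place of $g(x)$. By Theorem \ref{T2} there is a time $T_1$,
depending only on $R,s,\alpha,\mu,g$, such that $\|v(T_1)\|_s\leq\delta$ and
$\|w(T_1)\|_s\leq\delta$.

Since $\phi$ is odd, the function $z(x,t)=w(-x,T_1-t)$ solves
\[
Lz+\partial_x(z^2)=G^2z,\qquad\|z(0)\|_s\leq\delta,\qquad z(T_1)=u_1 .
\]
Follow $v$ for time $T_1$, with control $-Gv$. Go from $v(T_1)$ to $z(0)$ in
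time $1$ by Theorem \ref{T1}. Then follow $z$, with control $Gz$. With
$T=2T_1+1$, this gives a control in $L^2(0,T;H^s_0)$ and a solution in
$C([0,T];H^s_0)$ which joins $u_0$ to $u_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIT} A. V. Babin, A. A. Ilyin and E. S. Titi,
\emph{On the regularization mechanism for the periodic Korteweg--de Vries equation},
Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

\bibitem{Ben} T. B. Benjamin,
\emph{A new kind of solitary wave},
J. Fluid Mech. \textbf{245} (1992), 401--411.

\bibitem{Bou} J. Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. II. The KdV-equation},
Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{CXZZ} Y. Chen, S. Xiang, Z. Zhang and J.-C. Zhao,
\emph{Exponential mixing for Korteweg--de Vries equation with localized noise},
arXiv:2608.01863.

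\bibitem{DLZ} B. Dehman, G. Lebeau and E. Zuazua,
\emph{Stabilization and control for the subcritical semilinear wave equation},
Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 525--551.

\bibitem{ET} M. B. Erdo\u{g}an and N. Tzirakis,
\emph{Global smoothing for the periodic KdV evolution},
Int. Math. Res. Not. (2013), 4589--4614.

\bibitem{Ger} P. G\'erard,
\emph{Oscillations and concentration effects in semilinear dispersive wave equations},
J. Funct. Anal. \textbf{141} (1996), 60--98.

\bibitem{LRZ} C. Laurent, L. Rosier and B.-Y. Zhang,
\emph{Control and stabilization of the Korteweg--de Vries equation on a periodic domain},
Comm. Partial Differential Equations \textbf{35} (2010), 707--744.

\bibitem{Lin} F. Linares,
\emph{$L^2$ global well-posedness of the initial value problem associated to the
Benjamin equation},
J. Differential Equations \textbf{152} (1999), 377--393.

\bibitem{LR} F. Linares and L. Rosier,
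\emph{Control and stabilization of the Benjamin--Ono equation on a periodic domain},
Trans. Amer. Math. Soc. \textbf{367} (2015), 4595--4626.

\bibitem{Lio} J.-L. Lions,
\emph{Exact controllability, stabilization and perturbations for distributed systems},
SIAM Rev. \textbf{30} (1988), 1--68.

\bibitem{MV} L. Molinet and S. Vento,
\emph{Improvement of the energy method for strongly nonresonant dispersive
equations and applications},
Anal. PDE \textbf{8} (2015), 1455--1495.

\bibitem{NWX} J. Niu, M. Wang and S. Xiang,
\emph{The periodic KdV with control on space-time measurable sets},
arXiv:2507.13740.

\bibitem{PV1} M. Panthee and F. Vielma Leal,
\emph{On the controllability and stabilization of the linearized Benjamin
equation on a periodic domain},
arXiv:1903.05209.

\bibitem{PV} M. Panthee and F. Vielma Leal,
\emph{On the controllability and stabilization of the Benjamin equation on a
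periodic domain},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{38} (2021), 1605--1652;
arXiv:1904.03492.

\bibitem{RZ} D. L. Russell and B.-Y. Zhang,
\emph{Exact controllability and stabilizability of the Korteweg--de Vries equation},
Trans. Amer. Math. Soc. \textbf{348} (1996), 3643--3672.

\bibitem{VP} F. J. Vielma Leal and A. Pastor,
\emph{Control and stabilization for the dispersion generalized Benjamin equation
on the circle},
ESAIM Control Optim. Calc. Var. \textbf{28} (2022), article 54.

\bibitem{Zhou} Y. Zhou,
\emph{Uniqueness of weak solution of the KdV equation},
Int. Math. Res. Not. (1997), 271--283.

\end{thebibliography}

\end{document}
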